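\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fs{\mathfrak{s}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Matrix multiplication and the contact geometry of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

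\begin{document}
\maketitle

\begin{abstract}
In 2022, Blasiak, Cohn, Grochow, Pratt, and Umans introduced the Lie exponent, a continuous model for the bounds on the matrix multiplication exponent $\omega$ that come from the group-theoretic approach. Their main challenge was to decide whether it can approach~$2$. In this paper we compute the Lie exponent of every Lie group.

We first prove a barrier by symplectic reduction. It applies to all Lie groups and to simultaneous constructions, and it shows that once the sizes of representations are measured by coadjoint orbits, no smooth construction beats exponent~$3$. It also bounds constructions of bounded algebraic complexity over finite fields of large characteristic. In particular, these cannot beat the sum of the cubes in nonabelian unipotent groups.

We then attain the barrier in every real Lie group, using integral manifolds of an invariant one-form. The Lie exponent approaches~$2$ for the unitriangular and affine groups, but only because its definition understates their representations.
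\end{abstract}

\section{Introduction}

Let $\omega$ be the infimum of the numbers $\tau$ for which $n\times n$ matrices can be multiplied with $O(n^\tau)$ field operations. Our knowledge of $\omega$ changed sharply in 2026. OpenAI proved that $\omega\le 9/4$ \cite{OpenAI}, and \cite{Thin} reports that the dual exponent has since been shown to equal $1/2$, which implies $\omega>2$.

The group-theoretic approach of Cohn and Umans \cite{CU} bounds $\omega$ using three subsets of a finite group that satisfy the \emph{triple product property}. Its nontrivial bounds have come from \emph{simultaneous} constructions, made of many such triples \cite{CKSU}. Several families of finite groups are known not to yield $\omega=2$ in this way \cite{Cap,BCCGU,Sawin}. Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU} added the groups of Lie type to this list, and they proposed Lie groups as a place to look for new constructions. Submanifolds then play the role of subsets, and the resulting analogue of a bound on $\omega$ is the \emph{Lie exponent} $\omega(G)$.

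They asked whether the Lie exponent of a family of groups can approach $2$, whether it is ever less than $3$, and whether it is always an upper bound for $\omega$. Their only lower bound valid for all Lie groups was $\omega(G)>2$, and their constructions reached $3$ in the limit. The sequel \cite{Infinite} obtained algorithms from Lie groups and suggested exploring nilpotent and solvable groups as well.

In this paper we determine what submanifolds can achieve in an arbitrary Lie group.

\subsection{Results}

Let $G$ be a real Lie group of dimension $d\ge1$. Let $\kappa$ be the largest integer such that $\alpha\wedge(d\alpha)^\kappa\neq0$ for some right-invariant one-form $\alpha$ on $G$, and set $\kappa'=\max(\kappa-1,0)$. Our main result (Theorem~\ref{thm:main}) is that the largest total dimension of three submanifolds with the triple product property is exactly
\[
d+\kappa'.
\]
Consequently, if $r$ is the dimension of a Cartan subalgebra, then
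\[
\omega(G)=\frac{6r}{3r-d+2\kappa'}
\]
when the denominator is positive, and $\omega(G)=\infty$ otherwise. This quantity approaches $2$ for the Heisenberg, unitriangular, and affine groups (Table~\ref{table:examples}). The inequality $\omega\le\omega(G)$ therefore holds for all $G$ only if $\omega=2$.

The upper bound (Theorem~\ref{thm:barrier}) explains why these small exponents do not lead to algorithms. Let $2\rho$ be the largest dimension of a coadjoint orbit. The orbit method predicts representations of dimension $q^\rho$ in a finite analogue of $G$ over $\F_q$. To beat exponent $3$, a construction would then need total dimension greater than $d+\rho$. We show that this never happens, even for a simultaneous construction with a continuous family of triples (Corollary~\ref{cor:three}).

The proof of the upper bound does not use the ordering of $\R$, so it carries over to algebraic groups over finite fields of large characteristic (Theorem~\ref{thm:finite}). In nonabelian unipotent groups, it shows that constructions of bounded complexity cannot prove $\omega<3$. This includes all triples of subgroups in groups of order $p^n$ and exponent $p$, when $p$ is large in terms of $n$ (Corollary~\ref{cor:unipotent}). Whether subgroups can ever prove a nontrivial bound is an old question \cite{Hedtke}; see \cite{Murthy} for recent bounds in nilpotency class two.

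The closest earlier barrier is \cite[Theorem~4.7]{BCGPU}, which bounds the total dimension by $d$ for subvarieties over an algebraically closed field. Its proof is a fiber dimension count, which fails over $\R$ and $\F_q$. The closest earlier construction is the Heisenberg example in \cite[Section~6]{CU}. That example already has Lie exponent approaching $2$ under the definition in \cite{BCGPU}, and our construction extends it to every Lie group. We also use classical ideas of Vinberg (see \cite{Panyushev}) and of Duflo and Vergne \cite{DV}, as well as the Maslov form of three Lagrangian subspaces \cite{LV}.

We obtain no new bound on $\omega$. We also do not settle the other challenge in \cite{BCGPU}, which is whether arbitrary subsets of finite groups of Lie type can meet the packing bound.

\subsection{Outline}

Section~\ref{sec:background} recalls the group-theoretic approach and defines the invariants we need. Section~\ref{sec:barriers} proves the barriers, first for Lie groups and then over finite fields. Section~\ref{sec:constructions} gives the matching construction and computes examples. Section~\ref{sec:open} lists some remaining questions.

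\section{Background}\label{sec:background}

\begin{definition}[\cite{CU,CKSU}]
A family $(S_i,T_i,U_i)_{i\in I}$ of triples of nonempty subsets of a group $G$ satisfies the \emph{simultaneous triple product property} if the equation
\[
(s^{-1}t)\,(t'^{-1}u)\,(u'^{-1}s')=1,
\]
with $(s,t)\in S_i\times T_i$, $(t',u)\in T_j\times U_j$, and $(u',s')\in U_k\times S_k$, forces $i=j=k$, $s=s'$, $t=t'$, and $u=u'$. For a single triple this is the \emph{triple product property}.
\end{definition}

In a finite group with character degrees $d_j$, such a family gives
\begin{equation}\label{eq:cu}
\sum_i(|S_i|\,|T_i|\,|U_i|)^{\omega/3}\le\sum_jd_j^\omega
\end{equation}
by \cite{CKSU}. This inequality rules out $\omega=3$ precisely when $\sum_i|S_i|\,|T_i|\,|U_i|>\sum_jd_j^3$, in which case the family is said to \emph{beat the sum of the cubes}.

For subsets $A,B,C\subseteq G$, a \emph{triangle} is an element of
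\[
\Delta(A,B,C)=\{(x,y,z)\in A\times B\times C: xyz=1\}.
\]
The \emph{triangles of a family} are those of $A=\bigcup_iS_i^{-1}T_i$, $B=\bigcup_iT_i^{-1}U_i$, and $C=\bigcup_iU_i^{-1}S_i$. Under the simultaneous triple product property, they correspond bijectively to the labels $(i,s,t,u)$ with $(s,t,u)\in S_i\times T_i\times U_i$, via
\[
(x,y,z)=(s^{-1}t,\;t^{-1}u,\;u^{-1}s).
\]
Moreover, $x$ determines $(i,s,t)$, $y$ determines $(i,t,u)$, and $z$ determines $(i,u,s)$. To see this, suppose two triangles have the same $x$, and apply the definition to the $x$ of the first and the $y$ and $z$ of the second. The other cases are symmetric.

\begin{definition}[{\cite[Definition~4.1]{BCGPU}}]\label{def:lie}
Let $G$ be a real Lie group of dimension $d\ge1$ whose Cartan subalgebras have dimension $r$. Its \emph{Lie exponent} $\omega(G)$ is the infimum of
\[
\frac{r}{(\dim M_1+\dim M_2+\dim M_3)/3-(d-r)/2}
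\]
over submanifolds $M_1,M_2,M_3$ that satisfy the triple product property and make the denominator positive.
\end{definition}

Let $\fg$ be a finite-dimensional Lie algebra over an infinite field. Each $\xi\in\fg^*$ gives an alternating form $\Omega_\xi(X,Y)=\xi([X,Y])$, whose radical $\fg_\xi$ is a subalgebra. Define
\[
\rho(\fg)=\tfrac12\max_{\xi}\rk\Omega_\xi
\qquad\text{and}\qquad
\kappa(\fg)=\tfrac12\max_{\xi\ne0}\rk\bigl(\Omega_\xi|_{\ker\xi}\bigr),
\]
the latter when $\fg\ne0$. Both are unchanged by field extension. Over a finite field we compute them in the algebraic closure. The number $\dim\fg-2\rho(\fg)$ is the \emph{index} of $\fg$, and $\rho(\fg)=0$ if and only if $\fg$ is abelian.

Restricting an alternating form to a hyperplane lowers its rank by at most $2$, so $\kappa$ is either $\rho$ or $\rho-1$. We have $\kappa=\rho$ if some $\xi$ with $\rk\Omega_\xi=2\rho$ is nonzero on $\fg_\xi$, because $\ker\xi$ then maps onto $\fg/\fg_\xi$. The right-invariant form $\alpha=\xi(dg\,g^{-1})$ has $d\alpha=\Omega_\xi$ at the identity, so this definition of $\kappa$ agrees with the one in the introduction.

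The following inequality is due to Vinberg (see \cite{Panyushev}). We include the short proof.

\begin{lemma}\label{lem:vinberg}
If $\rk\Omega_\xi=2k$ and $\fh$ is a subalgebra of $\fg_\xi$, then $k+\rho(\fh)\le\rho(\fg)$.
\end{lemma}

\begin{proof}
Choose $\eta\in\fg^*$ and a subspace $P\subseteq\fh$ of dimension $2\rho(\fh)$ on which $\Omega_\eta$ is nondegenerate. Let $Q$ be a complement to $\fg_\xi$ in $\fg$. On $Q\oplus P$, the determinant of $\Omega_{\xi+t\eta}$ is a polynomial in $t$ whose coefficient of $t^{\dim P}$ is $\det(\Omega_\xi|_Q)\det(\Omega_\eta|_P)\ne0$. Hence $\Omega_{\xi+t\eta}$ has rank at least $2k+2\rho(\fh)$ for some $t$.
\end{proof}

\section{Barriers for smooth constructions}\label{sec:barriers}

In this section the ground field $\K$ is either $\R$, in which case ``smooth'' means $C^\infty$, or a complete nonarchimedean field of characteristic $0$, in which case it means analytic. Manifolds are nonempty and have pure dimension. We use the following standard facts, which hold in both settings \cite{Bourbaki,Serre}.
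\begin{itemize}
\item Finitely many smooth families of linear maps all have constant rank on some nonempty open set. We refer to passing to such a set as \emph{shrinking}.
\item The constant rank theorem holds. In particular, a smooth injection is an immersion after shrinking.
\item Every subalgebra $\fh\subseteq\fg$ is the Lie algebra of an immersed Lie subgroup $H$. If $g\colon E\to G$ is smooth and $dg\,g^{-1}$ takes values in $\fh$, then near any $p\in E$ the map $g\,g(p)^{-1}$ is a smooth map to $H$.
\end{itemize}

Our goal is the following bound. The sets in it are arbitrary, and only $E$ is assumed to be smooth.

\begin{theorem}\label{thm:barrier}
Let $G$ be a Lie group over $\K$ of dimension $d\ge1$, with Lie algebra $\fg$. If a submanifold $E$ of $G^3$ consists of triangles of a family with the simultaneous triple product property, then
\[
\dim E\le d+\max(\kappa(\fg)-1,\,0).
\]
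\end{theorem}

\subsection{Sparse triples}

We begin by isolating the one consequence of the simultaneous triple product property that the proof needs. We regard $x$, $y$, and $z$ as maps from the set of triangles to $G$.

\begin{definition}
A triple $(A,B,C)$ of subsets of $G$ is \emph{sparse} if every submanifold $E\subseteq\Delta(A,B,C)$ of $G^3$ has a point at which $\rk dx+\rk dy+\rk dz\ge2\dim E$.
\end{definition}

\begin{lemma}\label{lem:sparse}
The triple $(A,B,C)$ associated with a family satisfying the simultaneous triple product property is sparse.
\end{lemma}

\begin{proof}
Shrink $E$ so that $x$, $y$, and $z$ have constant rank, with fibers of dimensions $n_x$, $n_y$, and $n_z$. Fix $e_0\in E$. For each of the three maps, choose a chart around $e_0$ in which its fibers are the translates of a coordinate subspace.

Given small $(a,b,c)\in\K^{n_x}\times\K^{n_y}\times\K^{n_z}$, translate $e_0$ by $a$ along a fiber of $x$ to reach $e_1$. Then translate by $b$ along a fiber of $y$ to reach $e_2$, and by $c$ along a fiber of $z$ to reach $e_3$. If $e_0$ has label $(i,s,t,u)$, then the labels of $e_1$, $e_2$, and $e_3$ have the form
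\[
(i,s,t,u'),\qquad(i,s',t,u'),\qquad(i,s',t',u').
\]
Thus $e_3$ determines $e_1$ and $e_2$, and hence $(a,b,c)$. The smooth map $(a,b,c)\mapsto e_3$ is therefore injective, so $n_x+n_y+n_z\le\dim E$. This is the required inequality.
\end{proof}

On a manifold of triangles, set $g_1=1$, $g_2=x$, and $g_3=xy=z^{-1}$, and let $\theta_j=dg_j\,g_j^{-1}$. These are $\fg$-valued one-forms, with $\theta_1=0$, and they satisfy
\begin{equation}\label{eq:mc}
d\theta_j(v,w)=[\theta_jv,\theta_jw]
\qquad\text{and}\qquad
d(\Ad_{g_j})(v)=\operatorname{ad}_{\theta_jv}\circ\Ad_{g_j}.
\end{equation}
The next two lemmas treat the cases in which these forms span everything and in which they stay inside a subalgebra.

\begin{lemma}\label{lem:transverse}
Let $E$ be a manifold of triangles of a sparse triple in $G$, on which $x$, $y$, and $z$ have constant rank. If $\im\theta_2+\im\theta_3=\fg$ at some point, then $\dim E\le\dim G$.
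\end{lemma}

\begin{proof}
Near this point, the images of $x$, $y$, and $z$ are submanifolds $A_0\subseteq A$, $B_0\subseteq B$, and $C_0\subseteq C$. Let $n$ be the sum of their dimensions. The differential of the product map $A_0\times B_0\times C_0\to G$ has image containing $\im(dx\,x^{-1})=\im\theta_2$ and $\im(z^{-1}dz)=\im\theta_3$, so it is surjective. The fiber over $1$ is thus locally a submanifold $\widehat E$ of dimension $n-\dim G$, which contains an open subset of $E$. It consists of triangles, so sparsity gives $n\ge2\dim\widehat E$. Hence $\dim E\le\dim\widehat E\le\dim G$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $E$ be a manifold of triangles of a sparse triple in $G$, on which $\theta_2$ and $\theta_3$ take values in a subalgebra $\fh$. Then some sparse triple in a Lie group with Lie algebra $\fh$ has a manifold of triangles of dimension $\dim E$.
\end{lemma}

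\begin{proof}
Let $H$ be a Lie subgroup with Lie algebra $\fh$. Fix $p\in E$, and let $a=g_2(p)$ and $b=g_3(p)$. The translation $(x,y,z)\mapsto(xa^{-1},ayb^{-1},bz)$ preserves the product $xyz$, so it takes $(A,B,C)$ to another sparse triple. Near $p$, both $g_2a^{-1}$ and $g_3b^{-1}$ lie in $H$, and therefore so do all three translated coordinates. Intersecting a sparse triple with $H$ gives a sparse triple in $H$, since a submanifold of $H^3$ is locally a submanifold of $G^3$.
\end{proof}

\subsection{A symplectic barrier}

If Lemma~\ref{lem:transverse} does not apply, then some covector $\xi$ annihilates $\theta_2$ and $\theta_3$. We will hold $\xi$ fixed, together with its transports by $g_2$ and $g_3$, and thereby confine the triangles to a smaller group. The main point is that this costs only three halves of the dimension of the coadjoint orbit of $\xi$, apart from directions transverse to the orbit.

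\begin{proposition}\label{prop:rho}
If $E$ is a manifold of triangles of a sparse triple in a Lie group $G$ of dimension $d$, then
\[
\dim E\le d+\max(\rho(\fg)-1,\,0).
\]
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Shrink $E$ so that $x$, $y$, and $z$ have constant rank and $\im\theta_2+\im\theta_3$ has constant dimension. By Lemma~\ref{lem:transverse} we may assume that this subspace is proper. After shrinking again, there is a smooth, nowhere zero map $\xi_0\colon E\to\fg^*$ that annihilates it.

On $\widetilde E=E\times\K^\times$, define
\[
\xi(e,\lambda)=\lambda\xi_0(e),\qquad \xi_j=\xi\circ\Ad_{g_j},\qquad \mu=(\xi_1,\xi_2,\xi_3).
\]
Note that $\xi_1=\xi$. Shrink $E$ so that $\Omega_\xi$, $d\xi_1$, $d\xi_2$, and $d\mu$ have constant rank; these ranks do not depend on $\lambda$. Write $\Omega=\Omega_\xi$, and let $2k$ be its rank. By \eqref{eq:mc},
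\begin{equation}\label{eq:dxi}
d\xi_j(v)=\bigl(d\xi(v)+\Omega(\theta_jv,\cdot\,)\bigr)\circ\Ad_{g_j}.
\end{equation}
The one-form $\xi(\theta_j)$ vanishes identically, and taking its exterior derivative gives
\begin{equation}\label{eq:key}
d\xi(v)(\theta_jw)-d\xi(w)(\theta_jv)+\Omega(\theta_jv,\theta_jw)=0
\end{equation}
for all tangent vectors $v$ and $w$ at a point of $\widetilde E$.

\emph{The smaller Lie algebra.} At each point of $\widetilde E$, let
\[
\fs=\fg_\xi,\qquad \Theta=\im d\xi\subseteq\fg^*,\qquad \fh=\fs\cap\Theta^\perp,\qquad c=\dim\fs-\dim\fh.
\]
Since $\Omega$ has constant rank, the spaces $\fs$ form a vector bundle. For local sections $X$ and $Y$ of this bundle, differentiating $\xi([X,Y])=0$ gives $d\xi(v)([X,Y])=0$, because the other two terms pair an element of $\fs$ under $\Omega$. Thus $[\fs,\fs]\subseteq\fh\subseteq\fs$, and $\fh$ is a subalgebra. Its dimension is $d-2k-c$. It is proper, because differentiating in $\lambda$ shows that $\Theta$ contains $\xi\neq0$.

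Fix $p\in\widetilde E$, and let $E'$ be a small neighborhood of $p$ in its fiber under $\mu$. On $E'$ the covector $\xi$ is constant, so $\lambda$ is a function of $e$, and $E'$ embeds in $E$. The space $\Theta$ is also constant on $E'$, since it is the tangent space at $\xi(p)$ to the local image of the constant rank map $\xi$. Hence $\fh$ is constant on $E'$.

If $w$ is tangent to $E'$, then $d\xi(w)=0$, and $\theta_jw\in\fs$ by \eqref{eq:dxi}. Equation \eqref{eq:key} then says that $d\xi(v)(\theta_jw)=0$ for every $v$. In other words, $\theta_jw\in\fh$. By Lemma~\ref{lem:descent} and the induction hypothesis,
\begin{equation}\label{eq:ind}
\dim E'\le\dim\fh+\max(\rho(\fh)-1,0)\le d-2k-c+\rho(\fh).
\end{equation}

\emph{The rank of $\mu$.} The form $\Omega$ makes $V=\fg/\fs$ a symplectic space of dimension $2k$. Let $T_0$ be the space of tangent vectors $v$ at $p$ such that $d\xi(v)$ vanishes on $\fs$. It has codimension $c$ and contains $\ker d\mu$. For $v\in T_0$, write $d\xi(v)=\Omega(a(v),\cdot\,)$ with $a(v)\in V$, and set
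\[
a_j(v)=a(v)+\theta_jv\in V.
\]
Let $N\subseteq V^3$ be the image of $(a_1,a_2,a_3)$. By \eqref{eq:dxi}, we have $\rk d\mu=c+\dim N$.

For $v,w\in T_0$, equation \eqref{eq:key} becomes
\[
\Omega(a_j(v),a_j(w))=\Omega(a(v),a(w)).
\]
The right side does not depend on $j$. Hence the projection of $N$ to any two of the three factors is isotropic for $\Omega\oplus(-\Omega)$, and so it has dimension at most $2k$. The kernels $N_1,N_2,N_3$ of these three projections lie in different factors of $V^3$. Therefore
\begin{equation}\label{eq:lw}
3(\dim N-2k)\le\dim N_1+\dim N_2+\dim N_3\le\dim N,
\end{equation}
which gives $\dim N\le3k$.

Combining this bound with \eqref{eq:ind} and Lemma~\ref{lem:vinberg}, we obtain
\begin{equation}\label{eq:chain}
\dim E+1=\dim E'+c+\dim N\le d+k+\rho(\fh)\le d+\rho(\fg),
\end{equation}
which completes the induction.
\end{proof}

\subsection{The case of equality}

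Proposition~\ref{prop:rho} proves Theorem~\ref{thm:barrier} when $\kappa=\rho$. In the remaining case we must save one more dimension.

\begin{proposition}\label{prop:equality}
In the setting of Proposition~\ref{prop:rho}, if $\dim E=d+\rho(\fg)-1>d$, then $\kappa(\fg)=\rho(\fg)$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, which applies since $\dim E>d$. Equality must hold in \eqref{eq:ind} and \eqref{eq:chain} for every $p\in\widetilde E$. Thus $\rho(\fh)=0$, $\dim E'=\dim\fh$, $k=\rho(\fg)$, and $\dim N=3k$. By \eqref{eq:lw}, we also have $N=N_1\oplus N_2\oplus N_3$.

If $\xi$ is nonzero on $\fs$ at some point, then $\kappa(\fg)=\rho(\fg)$ and we are done. Suppose instead that $\xi$ vanishes on $\fs$ everywhere, so that $\xi=\Omega(f,\cdot\,)$ for a nonzero $f\in V$. The vector $\lambda\,\partial/\partial\lambda$ lies in $T_0$ and maps to $(f,f,f)\in N$. Since $N$ is a direct sum, it contains $(0,f,0)$ and $(0,0,f)$.

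Consider the map $(\xi_1,[\xi_2],[\xi_3])$, where brackets denote points of the projective space $\mathbb P(\fg^*)$. By \eqref{eq:dxi}, the kernel of its differential is the preimage of $0\oplus\K f\oplus\K f$ in $T_0$. This kernel has dimension $\dim\fh+2$ at every point. A small neighborhood $E''$ of $p$ in its fiber is therefore a manifold with
\[
\dim E''=\dim\fh+2.
\]
As before, $E''$ embeds in $E$, and $\xi$, $\Theta$, and $\fh$ are constant on it.

Let $w$ be tangent to $E''$. Then $d\xi(w)=0$, and $\Omega(\theta_jw,\cdot\,)$ is a multiple of $\xi$, so it annihilates every $\theta_jv$. By \eqref{eq:key}, the vector $\theta_jw$ lies in
\[
\fk=\{X\in\Theta^\perp:\Omega(X,\cdot\,)\in\K\xi\}.
\]
This space contains $\fh$ with codimension at most $1$. Choosing $w$ at $p$ that maps to $(0,f,0)$ shows that $\fk=\fh\oplus\K X$, where $X=\theta_2w$.

We claim that $[X,\fh]\subseteq\fh$. By \eqref{eq:dxi},
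\[
\Ad_{g_2}^{-1}\fh=\fg_{\xi_2}\cap(\im d\xi_2)^\perp.
\]
Near $p$, the right side depends only on $[\xi_2]$. Indeed, $[\xi_2]$ has constant rank, and $\im d\xi_2$ is the cone over the projective tangent space to its local image. Thus both $\fh$ and $\Ad_{g_2}^{-1}\fh$ are constant on $E''$, which means that $g_2\,g_2(p)^{-1}$ normalizes $\fh$ there. Differentiating along $w$ proves the claim.

It follows that $\fk$ is a Lie algebra with an abelian subalgebra $\fh$ of codimension $1$, so $\rho(\fk)\le1$. Lemma~\ref{lem:descent} and Proposition~\ref{prop:rho} now give $\dim E''\le\dim\fk=\dim\fh+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The triple is sparse by Lemma~\ref{lem:sparse}, and we may assume that $\dim E>d$. Proposition~\ref{prop:rho} gives $\dim E\le d+\rho-1$, which suffices if $\kappa=\rho$. If $\kappa=\rho-1$, then Proposition~\ref{prop:equality} improves the bound to $d+\rho-2=d+\kappa-1$.
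\end{proof}

We can now state the barrier in the form of \eqref{eq:cu}. Call a simultaneous construction \emph{smooth of type $(\ell;m_1,m_2,m_3)$} if $I$ is a manifold of dimension $\ell$, and $S_i$, $T_i$, and $U_i$ are the fibers of three submanifolds of $I\times G$ that map submersively onto $I$ with fiber dimensions $m_1$, $m_2$, and $m_3$. Suppose we model a manifold of dimension $m$ by $q^m$ points and a typical representation by one of dimension $q^\rho$, as in the orbit method \cite{Kirillov}. Then \eqref{eq:cu} becomes
\begin{equation}\label{eq:model}
\ell+\frac{\omega}{3}(m_1+m_2+m_3)\le d+(\omega-2)\rho.
\end{equation}
For $\ell=0$ and reductive $G$, where $2\rho=d-r$, this is the inequality behind Definition~\ref{def:lie}.

\begin{corollary}\label{cor:three}
Every smooth simultaneous construction in every Lie group satisfies \eqref{eq:model} with $\omega=3$. The inequality is strict unless $\fg$ is abelian.
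\end{corollary}

\begin{proof}
The labels $(i,s,t,u)$ form a manifold of dimension $\ell+m_1+m_2+m_3$, which maps smoothly and injectively to the set of triangles. After shrinking, its image is a submanifold of the same dimension. Now apply Lemma~\ref{lem:sparse} and Proposition~\ref{prop:rho}.
\end{proof}

\subsection{Algebraic groups over finite fields}

For algebraic groups, we can turn this dimension bound into a count. A constructible subset of $\mathbb A^n$ has \emph{complexity at most $M$} if $n\le M$ and it is a Boolean combination of at most $M$ zero sets of polynomials of degree at most $M$. An affine algebraic group has complexity at most $M$ if its underlying variety does and its operations are given by polynomials of degree at most $M$.

A simultaneous construction in $G(\F_q)$ has complexity at most $M$ if it arises as follows. There are constructible sets $I$ and $S,T,U\subseteq I\times G$ over $\F_q$, each of complexity at most $M$. The triples consist of the $\F_q$-points of their fibers over the points $i\in I(\F_q)$, omitting those $i$ for which one of the three sets is empty.

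\begin{theorem}\label{thm:finite}
For each $M$ there are constants $p_0$ and $C$ with the following property. Let $G$ be an affine algebraic group of dimension $d$ and complexity at most $M$ over a field $\F_q$ of characteristic greater than $p_0$. Then every construction of complexity at most $M$ with the simultaneous triple product property in $G(\F_q)$ satisfies
\[
\sum_i|S_i|\,|T_i|\,|U_i|\le Cq^{\,d+\max(\rho(\fg)-1,\,0)}.
\]
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples in which both the characteristic and the ratio of the sum to $q^{d+\max(\rho-1,0)}$ tend to infinity. Take a nonprincipal ultraproduct. We obtain a field $F$ of characteristic $0$, an algebraic group $G$ over $F$, and a constructible set $\mathcal E$ of labels $(i,s,t,u)$. Equations defining $G$ as a smooth variety specialize to such equations in almost all factors. Hence $d$ and $\rho$ take the same values for $G$ as they do in almost all factors. Set $b=d+\max(\rho-1,0)$.

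Let $Y$ be the Zariski closure of $\mathcal E(F)$. By \L o\'s's theorem, in almost all factors the set $\mathcal E(\F_q)$ lies in a variety of bounded complexity and dimension $\dim Y$. It therefore has $O(q^{\dim Y})$ elements, and so $\dim Y>b$. Let $Y_0$ be an irreducible component of $Y$ of maximal dimension. The points of $\mathcal E(F)$ are dense in $Y_0$. Hence $Y_0$ is defined over $F$, and it has a smooth $F$-point in a Zariski open subset of $Y_0$ contained in $\mathcal E$.

Now let $\K=F((t))$. The field $F$ is pseudo-algebraically closed \cite{Ax}, and hence it is existentially closed in $\K$ by \cite[Proposition~1.1]{Pop}. That is, universal statements about $F$ with parameters in $F$ remain true in $\K$. The simultaneous triple product property is a universal statement about three points of $\mathcal E$, so it holds for the corresponding family in the Lie group $G(\K)$.

A neighborhood of our smooth point in $Y_0(\K)$ is an analytic manifold of dimension $\dim Y$ inside $\mathcal E(\K)$. It maps analytically and injectively to the set of triangles. After shrinking, we obtain a manifold of triangles of dimension greater than $b$, which contradicts Lemma~\ref{lem:sparse} and Proposition~\ref{prop:rho}.
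\end{proof}

For unipotent groups the orbit method gives the character degrees exactly, so we can compare the two sides of \eqref{eq:cu}. If $\fg$ is a nilpotent Lie algebra over $\F_q$ of dimension less than the characteristic, let $\exp\fg$ be the group defined on $\fg$ by the Baker--Campbell--Hausdorff formula. Examples include the unitriangular groups over $\F_q$ in large characteristic.

\begin{corollary}\label{cor:unipotent}
For each $M$, the following statements hold for all sufficiently large primes $p$.
\begin{enumerate}
\item If $\fg$ is a nonabelian nilpotent Lie algebra of dimension at most $M$ over a finite field of characteristic $p$, then no simultaneous construction of complexity at most $M$ in $\exp\fg$ beats the sum of the cubes.
\item In a group of exponent $p$ and order at most $p^M$, no three subgroups beat the sum of the cubes.
\end{enumerate}
\end{corollary}

\begin{proof}
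The irreducible characters of $\exp\fg$ correspond to its coadjoint orbits. The orbit of $\xi\in\fg^*$ has size $q^{\rk\Omega_\xi}$, and the corresponding character has degree $q^{\rk\Omega_\xi/2}$ \cite{Kazhdan}. Hence
\[
\sum_jd_j^3=\sum_{\xi\in\fg^*}q^{\rk\Omega_\xi/2}.
\]
Some minor of $\Omega_\xi$ of size $2\rho$ is a nonzero polynomial in $\xi$ of degree at most $M$. For large $q$ it is nonzero at no fewer than half of the points of $\fg^*$, so the sum is at least $q^{d+\rho}/2$. The group has complexity bounded in terms of $M$, and $\rho\ge1$. Theorem~\ref{thm:finite} therefore bounds $\sum_i|S_i|\,|T_i|\,|U_i|$ by $O(q^{d+\rho-1})$, which proves the first statement.

By Lazard's correspondence \cite{Lazard}, a group as in the second statement is $\exp\fg$ for a nilpotent Lie algebra $\fg$ over $\F_p$, and its subgroups are the subalgebras of $\fg$. These are linear subspaces, so the first statement applies if $\fg$ is nonabelian. The abelian case is \cite[Lemma~3.1]{CU}.
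\end{proof}

\begin{remark}
The abelian exception in the first statement is necessary. The example in \cite{CKSU} with two triples in the cube of a cyclic group has bounded complexity and beats the sum of the cubes by a constant factor.
\end{remark}

\section{Constructions in Lie groups}\label{sec:constructions}

We now work over $\R$ and show that a single triple attains the bound in Theorem~\ref{thm:barrier}.

\subsection{Integral manifolds of an invariant form}

We choose three submanifolds on which an invariant one-form vanishes. To first order, the equation in the triple product property has many solutions. The second-order obstruction to these solutions is the Maslov form of three Lagrangian subspaces, and we arrange for it to be definite.

\begin{proposition}\label{prop:construction}
Let $G$ be a real Lie group of dimension $d$, let $\xi\in\fg^*$ be nonzero, and suppose that $\Omega_\xi|_{\ker\xi}$ has rank $2k$. Then $G$ contains submanifolds of dimensions $k$, $k$, and $d-k-1$ that satisfy the triple product property.
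\end{proposition}

\begin{proof}
The right-invariant form $\alpha=\xi(dg\,g^{-1})$ satisfies $\alpha\wedge(d\alpha)^k\ne0$ and $\alpha\wedge(d\alpha)^{k+1}=0$ everywhere. By Pfaff's theorem \cite[Chapter~II, Theorem~3.1]{EDS}, there are coordinates $(z,p,q,w)\in\R\times\R^k\times\R^k\times\R^{d-2k-1}$ near the identity in which
\[
\alpha=f\,(dz-p\cdot dq)
\]
for a nowhere zero function $f$. We may assume that the identity is the origin. Indeed, if it has coordinates $(z_0,p_0,q_0,w_0)$, then we translate $p$, $q$, and $w$ and replace $z$ with $z-z_0-p_0\cdot(q-q_0)$. Define
\begin{align*}
M_1&=\{z=0,\ p=0,\ w=0\},\\
M_2&=\{z=0,\ q=0,\ w=0\},\\
M_3&=\{z=|q|^2/2,\ p=q\}.
\end{align*}
These have the stated dimensions, and $\alpha$ vanishes on each of them. We will show that they satisfy the triple product property after intersecting them with a small neighborhood of the identity.

Fix a norm on $\fg$. We first claim that for $m,m'\in M_j$ near the identity, the element $X=\log(m'm^{-1})$ satisfies
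\begin{equation}\label{eq:cubic}
\xi(X)=O(|X|^3).
\end{equation}
Let $\gamma\colon[0,1]\to M_j$ be the segment from $m$ to $m'$ in a fixed parametrization of $M_j$, and let $Y(\tau)=\log(\gamma(\tau)m^{-1})$. Then $\dot Y(\tau)=X+O(|X|^2)$ and $Y(\tau)=\tau X+O(|X|^2)$, uniformly in $m$ and $m'$. In particular, $[Y,\dot Y]=O(|X|^3)$. The formula for the derivative of the exponential map gives
\[
\dot\gamma\gamma^{-1}=\dot Y+\tfrac12[Y,\dot Y]+O(|X|^3)=\dot Y+O(|X|^3).
\]
Since $\xi(\dot\gamma\gamma^{-1})=0$, integrating over $\tau$ proves \eqref{eq:cubic}.

Suppose that the triple product property fails in every neighborhood of the identity. Then there is a sequence of solutions to
\[
e^{X_1}e^{X_2}e^{X_3}=1,\qquad X_j=\log(m_j'm_j^{-1}),
\]
in which $m_j,m_j'\in M_j$ tend to the identity and $\varepsilon=\max_j|X_j|>0$. The Baker--Campbell--Hausdorff formula gives
\[
X_1+X_2+X_3+\tfrac12[X_1,X_2]=O(\varepsilon^3).
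\]
Applying $\xi$ and using \eqref{eq:cubic}, we find that $\Omega_\xi(X_1,X_2)=O(\varepsilon^3)$. Pass to a subsequence on which $X_j/\varepsilon$ converges to a vector $v_j$ for each $j$. Then $v_j$ is tangent to $M_j$ at the identity, the $v_j$ are not all zero, and
\[
v_1+v_2+v_3=0,\qquad\Omega_\xi(v_1,v_2)=0.
\]
The first equation forces $v_1=a\cdot\partial_q$, $v_2=a\cdot\partial_p$, and $v_3=-v_1-v_2$ for some nonzero $a\in\R^k$. On $\ker\alpha$ we have $d\alpha=f\sum_idq_i\wedge dp_i$. Hence $\Omega_\xi(v_1,v_2)=f(0)\,|a|^2\ne0$, a contradiction.
\end{proof}

\subsection{The Lie exponent}

\begin{theorem}\label{thm:main}
Let $G$ be a real Lie group of dimension $d\ge1$ and rank $r$, and let $\kappa'=\max(\kappa(\fg)-1,0)$. The maximum of $\dim M_1+\dim M_2+\dim M_3$ over submanifolds with the triple product property is $d+\kappa'$. Hence
\[
\omega(G)=\frac{6r}{3r-d+2\kappa'}
\]
if the denominator is positive, and $\omega(G)=\infty$ otherwise.
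\end{theorem}

\begin{proof}
The product $M_1\times M_2\times M_3$ maps smoothly and injectively to the set of triangles, so the upper bound follows from Theorem~\ref{thm:barrier}. Proposition~\ref{prop:construction} attains total dimension $d+\kappa-1$, and the triple $(G,\{1\},\{1\})$ attains $d$. Substituting the maximum into Definition~\ref{def:lie} gives the formula.
\end{proof}

Table~\ref{table:examples} lists some examples. For a reductive group the index equals the rank, and a generic $\xi$ is nonzero on its stabilizer, so $\kappa=\rho$. For a nilpotent group we have $r=d$. A generic $\xi$ is nonzero on the center, so again $\kappa=\rho$. The Heisenberg group has index $1$, and the $n\times n$ unitriangular group has index $\lfloor n/2\rfloor$ \cite{Kirillov}. The affine group of $\R^n$ has rank $n$ and index $0$ \cite{Rais}. Since $\ker\xi$ then has odd dimension $d-1$, we have $\kappa=\rho-1$ in this case.

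\begin{table}[ht]
\caption{Lie exponents given by Theorem~\ref{thm:main}.}\label{table:examples}
\begin{center}
\begin{tabular}{llll}
\toprule
$G$ & $r$ & $2\kappa$ & $\omega(G)$\\
\midrule
abelian & $d$ & $0$ & $3$\\
nonabelian reductive & $r$ & $d-r$ & $3r/(r-1)$\\
Heisenberg, $d=2n+1$ & $d$ & $2n$ & $2+1/n$\\
unitriangular, $d=n(n-1)/2$, $n\ge3$ & $d$ & $d-\lfloor n/2\rfloor$ & $6d/(3d-\lfloor n/2\rfloor-2)$\\
affine, $d=n^2+n$, $n\ge2$ & $n$ & $d-2$ & $6n/(3n-4)$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\begin{corollary}
The infimum of $\omega(G)$ over all Lie groups is $2$. If $\omega(G)<3$, then the index of $\fg$ is smaller than its rank.
\end{corollary}

\begin{proof}
We always have $\omega(G)>2$ by \cite[Proposition~4.3]{BCGPU}, and the last three rows of the table tend to $2$. If $\omega(G)<3$, then $d-r<2\kappa'\le2\rho$, so $d-2\rho<r$.
\end{proof}

\begin{remark}
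Question~4.2 of \cite{BCGPU} asks whether $\omega\le\omega(G)$ for every Lie group $G$. By the corollary, this statement is equivalent to $\omega=2$, so the result reported in \cite{Thin} makes it false. We use that result nowhere else. The discrepancy arises because Definition~\ref{def:lie} assigns the representations dimension $q^{(d-r)/2}$, which is smaller than $q^\rho$ whenever $\omega(G)<3$. The authors of \cite{BCGPU} cautioned that their definition was designed with reductive groups in mind, and Corollary~\ref{cor:three} shows that the corrected version never beats $3$.
\end{remark}

\section{Open problems}\label{sec:open}

Our construction relies on a definite quadratic form in $\kappa$ variables, and over a finite field an anisotropic form has at most two variables. Theorem~\ref{thm:finite} is therefore likely to be far from sharp. Is there a constant $c>0$ such that its exponent can be replaced with $(3/2-c)d$? This would show that no construction of bounded complexity in large characteristic meets the packing bound. For arbitrary subsets of groups of Lie type, the question raised in \cite{BCGPU} is not addressed by our methods.

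Corollary~\ref{cor:unipotent} suggests that three subgroups of a finite group never beat the sum of the cubes. Our proof needs large characteristic, both to apply the implicit function theorem and to choose a generic covector in Lemma~\ref{lem:vinberg}. Is there a substitute for these steps in an arbitrary finite group?

Finally, Theorem~\ref{thm:main} leaves a gap of one or two dimensions between what a nonabelian real Lie algebra achieves and the threshold $d+\rho$. The nontrivial bounds in \cite{CKSU} come from constant factors that accumulate in large products, and dimension does not detect them. Is there a refinement of the Lie exponent, based on volumes, that does?

\end{document}
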